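\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,cite}
\usepackage[hmargin=3cm,vmargin=3.2cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathbb D}
\newcommand{\Prob}{\mathbb P}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dom}{dom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Band-Edge Localization for Classical Waves\\ with Non-Monotone Disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

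\begin{document}
\maketitle

\begin{abstract}
\noindent Anderson localization at the edges of spectral gaps is obtained for electromagnetic, acoustic and elastic waves in media which do not depend monotonically on the random variables. The disorder may have any strength and the coefficients may be discontinuous. The random variables are independent, with a compactly supported density that is thin near the boundary of its support. For an arbitrary $C^2$, finite-range dependence on these variables, we show that a band edge is localized unless it is stationary as a function of the disorder strength. Stationary edges are confined to a set of frequencies of Hausdorff dimension at most $1/2$. The same holds for Schr\"odinger operators. For a photonic crystal of identical star-shaped air holes with random positions there is no exception: every band edge is localized. Both proofs follow the eigenvalues along a dilation of the random configuration. They require no symmetry, no unique continuation, and no knowledge of the configurations which produce the edge.
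\vskip.2cm
\noindent {\em 2020 AMS}: 82B44, 47B80, 35Q61, 78A48
\end{abstract}

\section{Introduction}
In 1987 John \cite{john} proposed that light can be trapped by disordering a periodic dielectric which has a spectral gap, the localized modes appearing near the edges of the gap. Such modes have since been observed in geometrically disordered photonic crystals \cite{topo}. The mathematical theory was initiated by Figotin and Klein \cite{FK1,FK2}. It concerns media in which the {\em material constants} fluctuate from cell to cell, in such a way that increasing any one random variable moves all eigenvalues in the same direction. Errors in the position, shape or orientation of the scatterers have no such property. Our goal is to establish band-edge localization for disorder of this kind, without assuming that it is weak.

We consider the system
\begin{equation}\label{system}
iB(x)\partial_t v=\D v\quad\text{on }\R\times\R^d,\qquad \D=\sum_{k=1}^d\Gamma_k(-i\partial_k).
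\end{equation}
The $\Gamma_k$ are Hermitian $n\times n$ matrices, and the symbol $\D(\xi)=\sum\xi_k\Gamma_k$ has constant, nonzero rank for $\xi\ne0$. A {\em medium} is a Hermitian matrix-valued Borel function $B$ with $b_-\le B\le b_+$, where $0<b_-\le b_+$ are fixed. For Maxwell's equations $d=3$, $v=(E,H)$, $\D v=(i\curl H,-i\curl E)$ and $B=\mathrm{diag}(\varepsilon,\mu)$. Acoustics, elasticity and the two polarizations of planar electromagnetism also have this form. In the variable $\psi=B^{1/2}v$ the dynamics is generated by the self-adjoint operator
\[
W_B=B^{-1/2}\D B^{-1/2},\qquad \dom W_B=\{\psi\in L^2(\R^d;\mathbb C^n):\ \D B^{-1/2}\psi\in L^2\}.
\]
We discuss positive frequencies only. Negative ones are obtained by changing the sign of $\D$.

\subsection{Non-Monotone Disorder and Associated Challenges}
A multiscale proof of localization needs two inputs. A {\em Wegner estimate} says that a given frequency is unlikely to be very close to an eigenvalue of a finite sample. An {\em initial estimate} says that a typical finite sample has no spectrum very close to the band edge. Monotonicity is the usual source of both. It prevents eigenvalues from sticking to a frequency, and it identifies the rare configurations which reach the edge.

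Without monotonicity, finding the extremal configurations is a problem in itself. For the Schr\"odinger operator with randomly displaced potentials, it has been solved at the bottom of the spectrum by means of reflection symmetry and Neumann bracketing; see the survey \cite{survey}. These are ground state methods, and the edges of a photonic gap lie in the interior of the spectrum. Moreover, $\D$ need not be elliptic and $B$ is typically discontinuous, so we cannot appeal to unique continuation.

\subsection{Dilations and Approach to Localization}
We use a single deformation: all parameters $X$ of the medium are multiplied by a common factor $s$. Suppose that the eigenvalues near the edge then all move in one direction, at a speed bounded from below. Averaging in $s$ gives a Wegner estimate. Furthermore, a configuration which can be dilated without leaving the support of the probability measure cannot have an eigenvalue too close to the edge, since the dilation would push that eigenvalue into the gap. This gives the initial estimate.

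We establish the required motion in two ways. If the {\em edge} moves with the disorder strength, an envelope argument forces every nearby {\em eigenvalue} to move with it. If the parameters are the positions of star-shaped holes, spreading the holes apart is equivalent to shrinking each of them and rescaling space, and both operations lower the positive frequencies.

\subsection{Precise Mathematical Question}
Distances between points are measured in the maximum norm. Let $\omega=(\omega_j)$ be independent, identically distributed random vectors in $\R^q$. The following is assumed throughout.

\begin{condition}[Single-Site Law]\label{law}
The law of $\omega_j$ has a Lipschitz density $\rho$ with compact support $S$, and for some $\tau>d$,
\[
\Prob\{\dist(\omega_j,\R^q\setminus S)\le r\}\le Cr^\tau,\qquad r>0.
\]
\end{condition}
\noindent Every density of class $C^{d+1}_c(\R^q)$ satisfies this condition. We study two models.

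\vskip.2cm\noindent{\bf Model I (general disorder).} The sites are $j\in\Z^d$, and $S$ is star-shaped with respect to $0$. To a configuration $X=(x_j)$ of vectors in $\R^q$ we associate the medium
\begin{equation}\label{modelI}
B_X(z+y)=\mathsf B\big(y,(x_{z+j})_{|j|\le R}\big),\qquad z\in\Z^d,\quad y\in[-\tfrac12,\tfrac12)^d.
\end{equation}
Here $\mathsf B$ is a Borel function with $b_-\le\mathsf B\le b_+$. It is $C^2$ in the second group of variables, with first and second derivatives bounded uniformly in all variables. The random configuration is $X=\lambda\omega$, where $\lambda>0$ is the disorder strength.

\vskip.2cm\noindent{\bf Model II (displaced holes).} The sites $j$ form a discrete $\Z^d$-periodic subset of $\R^d$, and $q=d$. Let $K\subset\R^d$ be compact and star-shaped with respect to $0$, and let $B_{\rm in}\le B_{\rm out}$ be constant positive definite matrices. We set
\begin{equation}\label{modelII}
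B_X=B_{\rm in}\ \text{ on }\ \bigcup_j(x_j+K),\qquad B_X=B_{\rm out}\ \text{ elsewhere}.
\end{equation}
The random configuration is $x_j=j+\omega_j$. The holes may overlap.

\vskip.2cm
In both models we write $W_X=W_{B_X}$, and $W_\omega$ for the random operator. We ask whether $W_\omega$ is localized near the edges of its spectral gaps.

\subsection{Band Edges and Localization}
A configuration is {\em admissible} if it comes from some $\omega$ with all $\omega_j\in S$. It has {\em period} $\ell\in\N$ if this $\omega$ is $\ell\Z^d$-periodic. Let $\Sigma$ be the closure of the union of the spectra $\sigma(W_X)$ over all admissible $X$. Then $\sigma(W_\omega)=\Sigma$ almost surely (Lemma \ref{spectrum}). In Model I we also write $\Sigma_\lambda$. These sets increase with $\lambda$, and $\Sigma_0$ is the spectrum of a periodic operator. A {\em band edge} is a positive number $\nu_*\in\Sigma$ which is an endpoint of an open interval disjoint from $\Sigma$.

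For $x\in\Z^d$, let $\chi_x$ be the indicator function of the unit cell centered at $x$, and put $|\psi|_x=\|\chi_x\psi\|$. Unmarked norms are $L^2$ norms or operator norms, and $\|\cdot\|_{\HS}$ is the Hilbert--Schmidt norm.

\begin{definition}\label{localized}
A band edge $\nu_*$ is {\em localized} if there are an open interval $I\ni\nu_*$ and $\gamma>0$ such that:
\begin{itemize}
\item almost surely, $W_\omega$ has pure point spectrum in $I$, with infinitely many eigenvalues, and each corresponding eigenfunction satisfies $|\psi|_x\le C_\psi e^{-\gamma|x|}$;
\item for every $p<\infty$ and all $x,y\in\Z^d$,
\begin{equation}\label{dynloc}
\mathbb E\,\sup_{t\in\R}\big\|\chi_xe^{-itW_\omega}1_I(W_\omega)\chi_y\big\|_{\HS}\le C_p(1+|x-y|)^{-p}.
\end{equation}
\end{itemize}
\end{definition}

\section{Statement of Results, Examples, and Context}

\subsection{Main Results}
The first theorem makes no structural assumption on the way in which the randomness enters the medium.

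\begin{theorem}\label{th:general}
In Model I, let $\lambda>0$ and let $\nu_*$ be a band edge of $\Sigma_\lambda$. Then $\nu_*$ is localized, or else it is {\em stationary}, in the sense that
\begin{equation}\label{stationary}
\dist(\nu_*,\Sigma_{\lambda-t})=O(t^2)\qquad\text{as }t\downarrow0.
\end{equation}
\end{theorem}

Some alternative is unavoidable, because Model I contains media which do not depend on $\omega$ at all. However, very few frequencies can be stationary edges.

\begin{corollary}\label{cor:dim}
In Model I there is a set $\mathcal N\subset\R$ of Hausdorff dimension at most $1/2$ with the following properties.
\begin{enumerate}
\item For every $\lambda>0$, every band edge of $\Sigma_\lambda$ outside $\mathcal N$ is localized.
\item Let $(\alpha,\beta)$, with $0<\alpha<\beta<\infty$, be a gap of $\Sigma_0$. Suppose that $\nu\in(\alpha,\beta)\setminus\mathcal N$ belongs to $\Sigma_\lambda$ for some $\lambda$. Then there is a least such $\lambda$, and for it $\nu$ is a localized band edge.
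\end{enumerate}
\end{corollary}

Thus almost every frequency which the disorder brings from a gap into the spectrum arrives there localized. For displaced holes, the geometry removes the exceptional set altogether.

\begin{theorem}\label{th:holes}
In Model II, every band edge is localized.
\end{theorem}

In the Appendix we show that Theorem \ref{th:general} and Corollary \ref{cor:dim} also hold for Schr\"odinger operators.

\subsection{Examples}

\subsubsection*{Example 1: Deformed photonic crystals}
Let $\mathrm{diag}(\varepsilon,\mu)$ be any $\Z^3$-periodic medium; examples with spectral gaps are constructed in \cite{filonov}. Put
\[
\Phi_X(x)=x+\sum_{j\in\Z^3}\vartheta(x-j,x_j),
\]
where $\vartheta$ is smooth and compactly supported, and assume $\det D\Phi_X\ge c>0$ for all $X$. Then $\Phi_X$ is a diffeomorphism of $\R^3$. Consider the crystal with coefficients $\varepsilon\circ\Phi_X^{-1}$ and $\mu\circ\Phi_X^{-1}$. Its materials are unchanged, while its inclusions have random positions, sizes, shapes and orientations.

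Substitute $\widetilde E=(D\Phi_X)^T(E\circ\Phi_X)$, and likewise for $H$. This transforms Maxwell's equations unitarily into those with
\[
\widetilde\varepsilon=(\det D\Phi_X)(D\Phi_X)^{-1}\varepsilon\,(D\Phi_X)^{-T}
\]
and the analogous $\widetilde\mu$. The new medium has the form \eqref{modelI}, even when $\varepsilon$ and $\mu$ are discontinuous. Since $\Phi_X$ moves points by a bounded distance, Definition \ref{localized} is unaffected by the substitution. Hence Theorem \ref{th:general} and Corollary \ref{cor:dim} apply.

\subsubsection*{Example 2: Air holes}
For Maxwell's equations with $\mu=1$, the condition $B_{\rm in}\le B_{\rm out}$ says that the holes have a lower dielectric constant than the host. This covers planar arrays of square holes separated by thin walls, for which gaps are proved in \cite{FKu}. It also covers the diamond lattice of overlapping air spheres, whose gap was computed in \cite{HCS}. Gaps of the perfect crystal survive small displacements (Remark \ref{persist}), and Theorem \ref{th:holes} continues to apply, at any size of the displacements, to each gap which is still open.

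\subsection{Main Contributions and Relation to Literature}
Band-edge localization of acoustic and electromagnetic waves was proved in \cite{FK1,FK2}. It was extended to general classical waves, with dynamical localization, by Klein and Koines \cite{KK}. These works treat Anderson-type media, which are monotone in random coupling constants. Their results for gap edges assume thin tails of the single-site law, as we do in Condition \ref{law}. Combes, Hislop and Tip \cite{CHT} allow random displacements, but in addition to such coupling constants. The Wegner estimate of \cite{dicke} permits a nonlinear dependence on the randomness, still monotone. The recent work \cite{ammari} proves localization for a discrete capacitance model of resonator crystals.

More is known about non-monotone Schr\"odinger operators. For the displacement model in $d\ge2$, localization at the bottom of the spectrum was proved by Klopp in a semiclassical regime \cite{klopp93}, by Ghribi and Klopp at weak disorder with a generic periodic background \cite{GhK}, and by Klopp, Loss, Nakamura and Stolz for reflection symmetric potentials \cite{KLNS}. General weak perturbations are treated, again at the bottom of the spectrum, in \cite{BTV}. Hislop and Klopp \cite{HK} obtain Wegner estimates for sign-indefinite alloy models, including in internal gaps when the disorder is weak. Localization is expected much more generally at spectral boundaries created by rare fluctuations \cite{survey}. The theorems above address {\em internal gaps at arbitrary disorder}, for a class of media restricted by neither monotonicity nor symmetry.

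Several ingredients have precedents. The radial vector field $\sum\omega_j\partial_{\omega_j}$ was used for Wegner estimates in \cite{klopp95,HK}, where the operator is affine in $\omega$. Tip \cite{tip} used a positive commutator to study the density of states of repulsive Poisson scatterers. The star-shapedness of $K$ is the sign condition familiar from the Rellich--Morawetz multiplier $x\cdot\nabla$; we use it in an integrated form which needs no boundary regularity. Lemma \ref{CT} is the argument of Barbaroux, Combes and Hislop \cite{BCH}. Sections \ref{sec:msa} and \ref{sec:conclusion} adapt the multiscale analysis of \cite{FS,vDK,GK} and the eigenfunction expansion of \cite{KKS}. We give those proofs because, in Model II, our Wegner estimate does not concern an operator on a fixed box. The main new steps are Propositions \ref{prop:envelope} and \ref{prop:widen}.

We do not prove that gaps exist, and we make no claim about stationary edges in Model I. Condition \ref{law} excludes uniform and discrete distributions.

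\section{Deterministic Estimates}\label{sec:det}
In this section $W=W_B$ for an arbitrary medium, and the constants are uniform in $B$. For a real Lipschitz function $\theta$,
\begin{equation}\label{comm}
[W,\theta]=-iB^{-1/2}\D(\nabla\theta)B^{-1/2}.
\end{equation}
This is multiplication by a skew-Hermitian matrix of norm at most $C|\nabla\theta|$. In particular $e^{-itW}$ has a finite speed of propagation. If $\sum_i\theta_i^2=1$, then $\sum_i\theta_i[W,\theta_i]=0$, and therefore
\begin{equation}\label{IMS}
\sum_i\|(W-a)\theta_i\psi\|^2\le\|(W-a)\psi\|^2+C\Big\|\sum_i|\nabla\theta_i|^2\Big\|_\infty\|\psi\|^2,\qquad a\in\R.
\end{equation}

For $L\in\N$ and $x\in\Z^d$, let $\Lambda_L(x)$ be the open cube of side $2L+1$ centered at $x$. A {\em $\nu$-solution} in $\Lambda_L(x)$ is a function $\psi\in L^2(\Lambda_L(x))$ with $\D B^{-1/2}\psi=\nu B^{1/2}\psi$ in the sense of distributions. No boundary condition is imposed. Multiplying such a solution by a cutoff gives $\phi\in\dom W$, supported in $\Lambda_L(x)$ and equal to $\psi$ on $\Lambda_{L-1}(x)$, such that
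\begin{equation}\label{cutoff}
(W-\nu)\phi=0\ \text{ on }\Lambda_{L-1}(x),\qquad
\|(W-\nu)\phi\|\le CL^{d}\max_{|z-x|=L}|\psi|_z.
\end{equation}

If $B$ is $\ell\Z^d$-periodic, $W^\ell_B$ denotes the corresponding operator on the torus $\R^d/\ell\Z^d$.

\begin{lemma}[Periodic Media]\label{torus}
The nonzero spectrum of $W_B^\ell$ is discrete. Let $\nu_1(B)\le\nu_2(B)\le\dots$ be its positive eigenvalues, repeated according to multiplicity.
\begin{enumerate}
\item There are at most $C(\ell t)^d$ nonzero eigenvalues in $[-t,t]$.
\item If $B'\ge cB$ with $c>0$, then $\nu_k(B')\le\nu_k(B)/c$.
\item Each $\nu_k(B)$ is continuous under convergence of $B$ in measure.
\item $\sigma(W_B)$ is the closure of $\bigcup_{N\in\N}\sigma(W_B^{N\ell})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since the rank is constant, the nonzero eigenvalues of $\D(\xi)$ have modulus at least $c|\xi|$. On the torus, $\D$ therefore has closed range $\mathcal R$ and a compact inverse on $\mathcal R$. We have $(\ker W_B^\ell)^\perp=B^{-1/2}\mathcal R$. For $\psi=B^{-1/2}f$ with $f\in\mathcal R$,
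\[
\langle (W_B^\ell)^{-1}\psi,\psi\rangle=\langle\D^{-1}f,f\rangle,\qquad \|\psi\|^2=\langle B^{-1}f,f\rangle .
\]
Thus the inverse of $W^\ell_B$ on this subspace is unitarily equivalent to the compact operator $M^{-1/2}\D^{-1}M^{-1/2}$, where $M$ is the compression of $B^{-1}$ to $\mathcal R$. In particular,
\[
\frac1{\nu_k(B)}=\max_{\substack{F\subset\mathcal R\\ \dim F=k}}\ \min_{0\ne f\in F}\ \frac{\langle\D^{-1}f,f\rangle}{\langle B^{-1}f,f\rangle}.
\]
This gives (2). Comparison with a constant medium, for $\D$ and for $-\D$, gives (1). If the media converge in measure, the operators $M^{-1/2}$ converge strongly. The compact operators above then converge in norm, which gives (3).

For (4), note that $B^{1/2}C_c^\infty$ is a core of $W_B$, and that a compactly supported approximate eigenfunction fits in a large torus. Conversely, a periodic eigenfunction multiplied by slowly varying cutoffs is a Weyl sequence, by \eqref{comm}.
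\end{proof}

\begin{lemma}\label{spectrum}
In both models $\sigma(W_\omega)=\Sigma$ almost surely. Moreover, $\Sigma$ is the closure of the set of eigenvalues of $W_X^\ell$, where $\ell\in\N$ and $X$ is admissible with period $\ell$.
\end{lemma}
\begin{proof}
We have $\nu\in\sigma(W_X)$ exactly when $\|(\D-\nu B_X)v\|/\|v\|$ can be made arbitrarily small with $v\in C_c^\infty$. For fixed $v$, this quotient is a continuous function of finitely many $x_j$. Almost surely, every finite admissible pattern is approximated arbitrarily well by a $\Z^d$-translate of the random configuration. This proves the first claim. Every such pattern also extends to an admissible periodic configuration, so the second claim follows from Lemma \ref{torus}(4).
\end{proof}

\begin{lemma}\label{HSlemma}
For compact $J\subset(0,\infty)$ and all $x\in\Z^d$, we have $\|1_J(W)\chi_x\|_{\HS}\le C_J$.
\end{lemma}
\begin{proof}
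Take $\varphi\in C_c^\infty(0,\infty)$ equal to $1$ on $J$. A dyadic decomposition of its Fourier transform gives $\varphi=\sum_{k\ge0}\varphi_k$, with
\[
\supp\widehat\varphi_k\subset[-2^k,2^k],\qquad |\varphi_k(\nu)|\le C_N2^{-Nk}(1+|\nu|)^{-N}\quad\text{for all }N.
\]
Fix a Schwartz function $\zeta$ with $\zeta(0)=1$ and $\supp\widehat\zeta\subset[-1,1]$. Since $\sum\varphi_k(0)=0$, we may replace $\varphi_k$ by $\varphi_k-\varphi_k(0)\zeta$, and so assume $\varphi_k(0)=0$.

By finite speed of propagation, $\varphi_k(W)\chi_x$ can be computed on a torus of side $C2^k$ whose medium agrees with $B$ on a fundamental cube centered at $x$. The kernel of the torus operator does not contribute. Lemma \ref{torus}(1) gives $\|\varphi_k(W)\chi_x\|^2_{\HS}\le C2^{(d-2N)k}$ for $N>d$. Summing over $k$ proves the claim.
\end{proof}

\begin{lemma}[Decay in a Gap]\label{CT}
Suppose that $(\nu-d_-,\nu+d_+)\cap\sigma(W)=\emptyset$, with $0<d_\pm\le1$. If $h$ is real and Lipschitz with $|\nabla h|\le c\sqrt{d_-d_+}$, then every compactly supported $\phi\in\dom W$ satisfies
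\[
\|e^h\phi\|\le\frac2{\min(d_-,d_+)}\,\|e^h(W-\nu)\phi\|.
\]
\end{lemma}
\begin{proof}
Put $f=e^h\phi$ and $Z=[W,h]$, so that $e^h(W-\nu)\phi=(W-\nu-Z)f$. For small $c$ we have $\|Z\|\le\frac12\sqrt{d_-d_+}$. Let $f_\pm$ be the spectral components of $f$ above and below $\nu$. Since $Z$ is skew-adjoint,
\begin{align*}
\mathrm{Re}\,\langle(W-\nu-Z)f,f_+-f_-\rangle
&\ge d_+\|f_+\|^2+d_-\|f_-\|^2-2\|Z\|\|f_+\|\|f_-\|\\
&\ge\tfrac12\min(d_-,d_+)\|f\|^2 .
\end{align*}
Finally, $\|f_+-f_-\|=\|f\|$.
\end{proof}

\section{Dilation Estimates}\label{sec:dil}
Fix a band edge $\nu_*$. In Model I we rescale $\rho$ so that $\lambda=1$. We write the proofs for a gap lying below $\nu_*$, and choose $g$ and $a$ with
\begin{equation}\label{gap}
0<g<\min(1,\nu_*/3),\qquad(\nu_*-3g,\nu_*)\cap\Sigma=\emptyset,\qquad a=\nu_*-g.
\end{equation}
Thus $\dist(a,\Sigma)=g$. For a gap above $\nu_*$ one takes $a=\nu_*+g$, uses $(a-W)^{-1}$ in place of $(W-a)^{-1}$, and reverses the order of frequencies. Constants may now depend on the model and on the edge.

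Let $X$ be admissible with period $\ell$, and put $sX=(sx_j)$ for $s\in[\frac12,\frac32]$. The medium $B_{sX}$ has period $\ell$ in Model I and period $s\ell$ in Model II. We denote by $\nu_k(s)$ the positive eigenvalues of $W_{sX}$ on the torus of that side. These are continuous functions of $s$, by Lemma \ref{torus}(3) and, in Model II, the rescaling \eqref{rescale} below.

\begin{condition}[Crossing Condition]\label{crossing}
There are $\delta\in(0,g/2)$, $c_1>0$ and a fixed choice of sign such that, for all $\ell$, $X$ and $k$,
\[
\pm\big(\nu_k(s')-\nu_k(s)\big)\ge c_1(s'-s)
\]
whenever $1-\delta\le s<s'\le1+\delta$ and $|\nu_k-\nu_*|\le\delta$ on $[s,s']$.
\end{condition}

\subsection{Verification of the Crossing Condition}

\begin{proposition}\label{prop:holes}
In Model II, every band edge satisfies the Crossing Condition.
\end{proposition}
\begin{proof}
By the change of variables $x\mapsto sx$, the $\nu_k(s)$ are the eigenvalues, on the torus of side $\ell$, of the medium $sB^{(s)}$, where
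\begin{equation}\label{rescale}
B^{(s)}=B_{\rm in}\ \text{ on }\ \bigcup_j(x_j+s^{-1}K),\qquad B^{(s)}=B_{\rm out}\ \text{ elsewhere}.
\end{equation}
This medium is continuous in measure with respect to $s$. Since $K$ is star-shaped, the sets $s^{-1}K$ decrease as $s$ increases. Hence $B^{(s')}\ge B^{(s)}$ for $s'>s$. Lemma \ref{torus}(2) gives $\nu_k(s')\le(s/s')\nu_k(s)$, that is,
\[
\nu_k(s)-\nu_k(s')\ge\frac{\nu_k(s)}{s'}\,(s'-s).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:envelope}
In Model I, every band edge which is not stationary satisfies the Crossing Condition.
\end{proposition}
\begin{proof}
{\bf Step 1: A uniformly smooth family.} On the torus of side $\ell$ consider
\[
G(s)=(W^\ell_{sX}-a)^{-1}=B_{sX}^{1/2}(\D-aB_{sX})^{-1}B_{sX}^{1/2}.
\]
By \eqref{gap}, $\|G(1)\|\le1/g$. The map $s\mapsto B_{sX}\in L^\infty$ has a bounded Lipschitz derivative, uniformly in $X$. By a Neumann series there are $t_0\in(0,\frac12)$ and $C_0$, independent of $\ell$ and $X$, such that $G$ is defined and norm differentiable on $[1-t_0,1+t_0]$, and $G'$ has Lipschitz constant $C_0$.

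Since \eqref{stationary} fails, we can fix $t\in(0,t_0)$ such that
\begin{equation}\label{choose}
\Delta:=\frac{\min\{g,\dist(\nu_*,\Sigma_{1-t})\}}{2g^2}>4C_0t^2 .
\end{equation}
The spectrum of $W^\ell_{(1-t)X}$ lies in $\Sigma_{1-t}\subset\Sigma$, so it misses $(\nu_*-3g,\nu_*+2g^2\Delta)$. Consequently, as a quadratic form,
\begin{equation}\label{upper}
G(1-t)\le\frac1{g+2g^2\Delta}\le\frac1g-\Delta .
\end{equation}

\vskip.2cm\noindent{\bf Step 2: Eigenvectors near the edge.} Choose $0<\delta<\min\{t,\ g/2,\ g^2\Delta/4\}$. Suppose that $|s-1|\le\delta$ and that $f$ is a unit eigenvector of $W^\ell_{sX}$ with eigenvalue within $\delta$ of $\nu_*$. Then
\[
\langle G(s)f,f\rangle\ge\frac1{g+\delta}\ge\frac1g-\frac\Delta4 .
\]
We keep $f$ fixed and apply Taylor's formula between $s$ and $1-t$. The distance between these points lies in $(0,2t]$. By \eqref{choose} and \eqref{upper},
\[
(s-1+t)\langle G'(s)f,f\rangle\ge\langle G(s)f,f\rangle-\langle G(1-t)f,f\rangle-2C_0t^2\ge\frac\Delta4.
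\]
Hence
\begin{equation}\label{virial}
\langle G'(s)f,f\rangle\ge\frac{\Delta}{8t}.
\end{equation}

\vskip.2cm\noindent{\bf Step 3: Eigenvalues.} On an interval as in Condition \ref{crossing}, the number $e(s)=(\nu_k(s)-a)^{-1}$ is an isolated eigenvalue of $G(s)$ of finite multiplicity. Let $s_i\to s$, and let $f_i$ be unit eigenvectors of $G(s_i)$ for $e(s_i)$. Then $(G(s)-e(s))f_i\to0$. A subsequence therefore converges to a unit eigenvector $f$ of $G(s)$ for $e(s)$. From
\[
(e(s_i)-e(s))\langle f_i,f\rangle=\langle(G(s_i)-G(s))f_i,f\rangle
\]
and \eqref{virial}, all Dini derivatives of the continuous function $e$ are at least $\Delta/8t$. Since $\nu_k-a\ge g/2$, the eigenvalue $\nu_k$ decreases at a rate of at least $c_1=g^2\Delta/32t$.
\end{proof}

From here on we treat the two models together, assuming only the Crossing Condition. Fix an integer $R_0$ such that an admissible medium on $\Lambda_L(x)$ depends only on the $\omega_j$ with $|j-x|\le L+R_0$. In Model II we take $R_0\ge1+\max_S|\cdot|+\max_K|\cdot|$.

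\subsection{The Wegner Estimate}
We call $\Lambda_L(x)$ {\em $(\nu,\eta)$-resonant} if some $\phi\in\dom W_\omega$, compactly supported in $\Lambda_L(x)$, satisfies $\|(W_\omega-\nu)\phi\|<\eta\|\phi\|$. Such a $\phi$ can be placed in any torus containing the cube. We are therefore free to let the torus dilate along with the configuration.

\begin{proposition}\label{prop:wegner}
If $|\nu-\nu_*|+\eta<\delta$, then
\begin{equation}\label{weg1}
\Prob\{\Lambda_L(x)\text{ is }(\nu,\eta)\text{-resonant}\}\le CL^{2d+1}\eta .
\end{equation}
Put $I_0=[\nu_*-\delta/2,\nu_*+\delta/2]$. If $|x-x'|>2(L+R_0)$ and $\eta<\delta/8$, then
\begin{equation}\label{weg2}
\Prob\{\text{for some }\nu\in I_0,\ \Lambda_L(x)\text{ and }\Lambda_L(x')\text{ are both }(\nu,\eta)\text{-resonant}\}\le CL^{3d+1}\eta .
\end{equation}
\end{proposition}
\begin{proof}
We may take $x=0$. Let $\ell=2(L+R_0+1)$, and collect the $x_j$ with $j\in[-\ell/2,\ell/2)^d$ into a vector $\mathbf x\in\R^N$, where $N\le CL^d$. Let $F$ be the density of $\mathbf x$, and let $\mathcal E\subset\supp F$ be the set on which $\Lambda_L(0)$ is resonant.

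\vskip.2cm\noindent{\bf Step 1: One ray.} Fix $\mathbf x\in\supp F$ and extend it to an admissible $X$ with period $\ell$. Suppose $s\in[1,1+\delta]$ and $s\mathbf x\in\mathcal E$. On $\Lambda_L(0)$ the medium $B_{sX}$ is the one determined by $s\mathbf x$. Indeed, in Model II the remaining holes stay outside the cube, because $|sx_j|\ge|x_j|$. It follows that $|\nu_k(s)-\nu|<\eta$ for some $k$, and $k\le CL^d$ by Lemma \ref{torus}(1).

By the Crossing Condition, a curve $\nu_k$ can traverse the window $(\nu_*-\delta,\nu_*+\delta)$ in one direction only, so it cannot re-enter after leaving. It thus stays within $\eta$ of $\nu$ for a set of $s$ of measure at most $2\eta/c_1$. Therefore
\begin{equation}\label{ray}
\int_1^{1+\delta}1_{\mathcal E}(s\mathbf x)\,ds\le CL^d\eta .
\end{equation}

\vskip.2cm\noindent{\bf Step 2: Averaging over rays.} Apply the inequality $u(1)\le\int_1^{1+\delta}(\delta^{-1}|u|+|u'|)\,ds$ to $u(s)=s^{-N}F(\mathbf y/s)$. For almost every $\mathbf y$ this gives
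\[
F(\mathbf y)\le\int_1^{1+\delta}s^{-N}\widetilde F(\mathbf y/s)\,ds,\qquad
\widetilde F(\mathbf x)=(\delta^{-1}+N)F(\mathbf x)+|\mathbf x\cdot\nabla F(\mathbf x)|.
\]
The function $\widetilde F$ vanishes outside $\supp F$. Since $F$ is a product density and $|x_j|\le CL$, we have $\int\widetilde F\le CL^{d+1}$. Integrating over $\mathbf y\in\mathcal E$ and using \eqref{ray},
\[
\int_{\mathcal E}F\le\int\widetilde F(\mathbf x)\int_1^{1+\delta}1_{\mathcal E}(s\mathbf x)\,ds\,d\mathbf x\le CL^{2d+1}\eta .
\]

\vskip.2cm\noindent{\bf Step 3: Two cubes.} Condition on the variables which determine the medium on the first cube, and extend that medium to a torus of side $O(L)$. If both cubes are $(\nu,\eta)$-resonant, then $\nu$ is within $\eta$ of one of at most $CL^d$ positive eigenvalues $\nu'$ on this torus. The second cube is then $(\nu',2\eta)$-resonant. Independence and \eqref{weg1} give \eqref{weg2}.
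\end{proof}

\subsection{Widening of the Gap}
A configuration has {\em margin} $r$ if $\dist(\omega_j,\R^q\setminus S)>r$ for all $j$.

\begin{proposition}\label{prop:widen}
There are $c_2,r_0>0$ such that every periodic configuration $X$ with margin $r\le r_0$ satisfies
\[
\sigma(W_X)\cap(\nu_*-3g,\ \nu_*+c_2r^2)=\emptyset .
\]
\end{proposition}
\begin{proof}
{\bf Step 1: The dilated medium nearly retains the gap.} We claim that
\begin{equation}\label{nearly}
\dist(a,\sigma(W_{sX}))\ge g-C_1t^2/r^2\qquad\text{if }|s-1|\le t\le r^2.
\end{equation}
In Model I this is immediate, since $sX$ is admissible when $r_0$ is small.

In Model II, $sX$ is not admissible, but it is so locally, up to a translation. Put $\ell_1=r/4t\ge1/4r_0$. Given $y\in\R^d$, define $X'$ by
\[
x_j'=x_j+(1-s^{-1})(sx_j-y)\quad\text{if }|sx_j-y|\le2\ell_1,\qquad x'_j=x_j\quad\text{otherwise}.
\]
Then $|x_j'-x_j|\le4t\ell_1=r$, so $X'$ is admissible. Translate it by $(1-s^{-1})y$. The points of the first group become $sx_j$. Those of the second group end up at distance $|sx_j-y|/s>\frac43\ell_1$ from $y$. For small $r_0$, the medium $B_{sX}$ therefore agrees with a translate of $B_{X'}$ on the cube $\{|x-y|\le\ell_1\}$. Hence
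\[
\|(W_{sX}-a)\phi\|\ge g\|\phi\|
\]
for every $\phi\in\dom W_{sX}$ supported in that cube. Choose $\theta_i$ supported in such cubes, with $\sum\theta_i^2=1$ and $\sum|\nabla\theta_i|^2\le C\ell_1^{-2}$. By \eqref{IMS},
\[
\|(W_{sX}-a)\psi\|^2\ge(g^2-C\ell_1^{-2})\|\psi\|^2\qquad\text{for all }\psi\in\dom W_{sX}.
\]
This proves \eqref{nearly}.

\vskip.2cm\noindent{\bf Step 2: Pushing an eigenvalue into the gap.} Take $t=c_3r^2$, with $c_3\le1$ so small that $C_1t^2/r^2<c_1t/2$. Take $r_0$ so small that $t<\delta$ and $c_1t<\delta$. Suppose that $\nu_k(1)\in[\nu_*,\nu_*+c_1t/2]$ on some torus whose side is a period of $X$. Move $s$ away from $1$ in the direction in which $\nu_k$ decreases. By the Crossing Condition, $\nu_k(s)=\nu_*-c_1t/2$ for some $s$ with $|s-1|\le t$. This number lies in $\sigma(W_{sX})$, contrary to \eqref{nearly}. Lemma \ref{torus}(4) now gives the result with $c_2=c_1c_3/2$.
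\end{proof}

\begin{remark}\label{persist}
In Model II, let $J\subset(0,\infty)$ be a compact interval in a gap of the perfect crystal $x_j=j$. Then $J\cap\Sigma=\emptyset$ whenever $S$ lies in a small enough neighborhood of $0$. Indeed, let $\nu\in J\cap\sigma(W_X)$ and $\eta>0$. By \eqref{IMS} there is $\phi$, supported in a cube of side $C/\eta$, with $\|(W_X-\nu)\phi\|<\eta\|\phi\|$. So an admissible configuration, with a period depending only on $\eta$, has a torus eigenvalue within $\eta$ of $J$. For small fixed $\eta$, this contradicts Lemma \ref{torus}(1) and (3) once the displacements are small. On the other hand, constant displacements show that $\Sigma$ contains the spectrum of the perfect crystal.
\end{remark}

\section{Construction of Localized States}

\subsection{Multiscale Estimates}\label{sec:msa}
Fix a scale $L>R_0$, a rate $m>0$ and a frequency $\nu$. A point $y\in\Z^d$ is {\em good} if every $\nu$-solution in $\Lambda_L(y)$ satisfies
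\begin{equation}\label{good}
|\psi|_y\le e^{-mL}\max_{|z-y|\le L}|\psi|_z .
\end{equation}
The {\em block} at $x$ is good if all points $y$ with $|y-x|\le L$ are good, and it is {\em bad} otherwise. Two blocks are {\em separated} if their centers are at distance at least $6L$. Separated blocks depend on disjoint sets of random variables.\footnote{The triples $(\omega,\nu,\psi)$ for which $\psi$ is a $\nu$-solution violating \eqref{good} form a Borel set. The events below are therefore analytic sets, and are measurable for the completed product measure.}

\begin{lemma}\label{step}
Let $L$ be large, let $Y\ge200$ be an integer, and put $L'=YL$ and $\eta=e^{-\log^2L'}$. Assume $mL>2\log^2L'$. Suppose that $\Lambda_{2L'}(x)$ is not $(\nu,\eta)$-resonant. Suppose also that there are no four pairwise separated bad blocks of scale $L$ centered in $L\Z^d\cap\Lambda_{3L'}(x)$. Then the block of scale $L'$ at $x$ is good with the rate
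\begin{equation}\label{newrate}
m'=\Big(m-\frac{2\log^2L'}L\Big)\Big(1-\frac{50}Y\Big).
\end{equation}
\end{lemma}
\begin{proof}
Consider a maximal separated family of the bad blocks in question. It has at most three members, and every bad point of $\Lambda_{2L'}(x)$ is within $7L$ of one of their centers.

Let $|y-x|\le L'$, let $\psi$ be a $\nu$-solution in $\Lambda_{L'}(y)$, and put
\[
M_i=\max_{|z-y|\le iL}|\psi|_z,\qquad 0\le i\le Y.
\]
For all but at most $45$ indices $i\in\{1,\dots,Y-1\}$, every point $z$ with $|z-y|=iL$ is good. For such $i$, apply \eqref{cutoff} in $\Lambda_{iL}(y)\subset\Lambda_{2L'}(x)$. Non-resonance and \eqref{good} give
\[
M_i\le C\eta^{-1}(L')^d\max_{|z-y|=iL}|\psi|_z\le\eta^{-2}e^{-mL}M_{i+1}.
\]
For the other indices we use $M_i\le M_{i+1}$. Thus $M_0\le(\eta^{-2}e^{-mL})^{Y-46}M_Y\le e^{-m'L'}M_Y$.
\end{proof}

Given $L_0\in\N$, define $Y_k=200\cdot2^k$ and $L_{k+1}=Y_kL_k$. For large $L_0$ we have
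\begin{equation}\label{scales}
L_{k+1}\le L_k^2,\qquad \tfrac14k^2\le\log(L_{k+1}/L_0)\le C(k+1)^2 .
\end{equation}

\begin{proposition}\label{prop:msa}
There are $L_0$, an open interval $I\subset I_0$ containing $\nu_*$, and rates $m_k\ge m>0$ with the following property. Let $p_k$ be the supremum, over pairs of separated blocks of scale $L_k$, of the probability that for some $\nu\in I$ both are bad with rate $m_k$. Then $p_k\le C_pL_k^{-p}$ for every $p<\infty$.
\end{proposition}
\begin{proof}
{\bf Step 1: The initial scale.} Put $r=(\log L_0)^3/L_0$ and $I=(\nu_*-c_2r^2/2,\ \nu_*+c_2r^2/2)$. By Condition \ref{law}, the variables on which a given block depends all have margin $r$, except with probability at most $CL_0^dr^\tau$. When they do, we extend them to a periodic configuration with margin $r$.

For $\nu\in I$, Proposition \ref{prop:widen} allows us to apply Lemma \ref{CT} to this periodic medium, with $d_-=g$ and $d_+=c_2r^2/2$. We take $h=-\kappa|\cdot-y|$, where $\kappa=c_4r$ and $c_4$ is a small constant. If $y$ is in the block and $\psi$ is a $\nu$-solution in $\Lambda_{L_0}(y)$, then \eqref{cutoff} gives
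\[
|\psi|_y\le Cr^{-2}L_0^de^{-\kappa L_0}\max_{|z-y|\le L_0}|\psi|_z .
\]
Since $\kappa L_0=c_4\log^3L_0$, the block is good for all $\nu\in I$, with rate $m_0=\kappa/2$, once $L_0$ is large. Hence $p_0\le CL_0^{d-\tau}(\log L_0)^{3\tau}$, which tends to zero as $L_0\to\infty$.

\vskip.2cm\noindent{\bf Step 2: The rates.} Define $m_{k+1}$ from $m_k$ by \eqref{newrate}. For large $L_0$,
\[
\prod_k\Big(1-\frac{50}{Y_k}\Big)\ge\frac12,\qquad
\sum_k\frac{2\log^2L_{k+1}}{L_k}\le C\frac{\log^2L_0}{L_0}\le\frac{m_0}4 .
\]
By induction, $m_k\ge m:=m_0/4$ for all $k$, and Lemma \ref{step} is applicable at each scale.

\vskip.2cm\noindent{\bf Step 3: The probabilities.} Suppose that two separated blocks of scale $L_{k+1}$ are bad at the same $\nu\in I$. By Lemma \ref{step}, either both of the associated cubes are resonant, or one of the blocks comes with four pairwise separated bad blocks of scale $L_k$. For each large block there are at most $(7Y_k)^{4d}$ choices of the four centers. Four such blocks form two independent pairs. By \eqref{weg2},
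\[
p_{k+1}\le(14Y_k)^{4d}p_k^2+CL_{k+1}^{3d+1}e^{-\log^2L_{k+1}} .
\]
Put $P_k=(28Y_k)^{4d}p_k$. Since $Y_{k+1}=2Y_k$, and by \eqref{scales}, for large $L_0$ we get
\[
P_{k+1}\le P_k^2+\tfrac14e^{-(k+5)^3}.
\]
By Step 1 we can also arrange $P_0\le\frac12e^{-64}$. As $2(k+4)^3\ge(k+5)^3$, induction gives $P_k\le\frac12e^{-(k+4)^3}$. By \eqref{scales}, this decays faster than any power of $L_k$.
\end{proof}

\subsection{Conclusion of the Argument: Proof of Theorems \ref{th:general} and \ref{th:holes}}\label{sec:conclusion}
By Propositions \ref{prop:holes} and \ref{prop:envelope}, it suffices to show that an edge satisfying the Crossing Condition is localized. Let $I$ and $m$ be as in Proposition \ref{prop:msa}, and write $W=W_\omega$.

\vskip.2cm\noindent{\bf Step 1: Generalized eigenfunctions.} Let $w(x)=(1+|x|)^{-d}$. By Lemma \ref{HSlemma}, the formula $\mathfrak m(A)=\|1_A(W)w\|^2_{\HS}$ defines a measure on $I$ whose mass is bounded by a deterministic constant. It has the same null sets as the spectral projections of $W$. By the Radon--Nikodym theorem for trace class measures,
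\[
w1_A(W)w=\int_AQ(\nu)\,d\mathfrak m(\nu),\qquad Q(\nu)\ge0,\quad\mathrm{tr}\,Q(\nu)=1 .
\]
For $\phi\in B^{1/2}C_c^\infty$ and every Borel set $A\subset I$,
\[
\int_AQ(\nu)w^{-1}(W-\nu)\phi\,d\mathfrak m(\nu)=w1_A(W)W\phi-wW1_A(W)\phi=0 .
\]
Using a countable dense family of test functions, we find that for $\mathfrak m$-almost every $\nu$ we have $Q(\nu)^{1/2}w^{-1}(W-\nu)\phi=0$ for all such $\phi$. The range of $\Psi(\nu)=w^{-1}Q(\nu)^{1/2}$ is then nontrivial, and it consists of $\nu$-solutions on all cubes, with $|\psi|_x\le C_\psi(1+|x|)^d$.

\vskip.2cm\noindent{\bf Step 2: Pure point spectrum.} We have $\sum_kL_{k+1}^dp_k<\infty$. By the Borel--Cantelli lemma, the following holds almost surely for all large $k$ and all $\nu\in I$: if the block of scale $L_k$ at $0$ is bad, then every point $y$ with $6L_k\le|y|\le21L_{k+1}$ is good.

Let $\psi\ne0$ be a polynomially bounded $\nu$-solution with $\nu\in I$, and choose $x_0$ with $|\psi|_{x_0}\ne0$. Then \eqref{good} fails at $x_0$ on all large scales, so the block at $0$ is bad on these scales. If $k$ is large and $14L_k\le|x|<14L_{k+1}$, we can apply \eqref{good} $\lfloor|x|/2L_k\rfloor$ times, starting from $x$ and staying within distance $|x|/2$ of it. This gives
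\[
|\psi|_x\le C_\psi e^{-m|x|/4}.
\]
In particular $\psi$ is an eigenfunction. By Step 1, $\mathfrak m$-almost every $\nu$ is an eigenvalue. There are only countably many eigenvalues, so the spectrum in $I$ is pure point. The same bound holds for every eigenfunction with eigenvalue in $I$.

If $\nu_*$ is itself an eigenvalue, then by \eqref{cutoff} the cube $\Lambda_L(0)$ is $(\nu_*,e^{-mL/8})$-resonant for all large $L$. This has probability zero, by \eqref{weg1}. Hence $\nu_*$ is not isolated in $\Sigma$, and $I$ almost surely contains infinitely many eigenvalues.

\vskip.2cm\noindent{\bf Step 3: Dynamical localization.} By stationarity we may take $y=0$ in \eqref{dynloc}. Let $6L_k\le|x|<6L_{k+1}$. For all $t$,
\[
\|\chi_xe^{-itW}1_I(W)\chi_0\|_{\HS}\le\int_I\|\chi_x\Psi(\nu)\|_{\HS}\,\|\chi_0\Psi(\nu)\|_{\HS}\,d\mathfrak m(\nu).
\]
Each factor in the integrand is at most $C|x|^d$. Outside an event of probability at most $p_k$, for every $\nu\in I$ one of the points $z\in\{0,x\}$ is good. Applying \eqref{good} to the image under $\Psi(\nu)$ of an orthonormal basis gives
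\[
\|\chi_z\Psi(\nu)\|^2_{\HS}\le e^{-2mL_k}\sum_{|z'-z|\le L_k}\|\chi_{z'}\Psi(\nu)\|^2_{\HS}\le Ce^{-2mL_k}|x|^{2d}.
\]
On the exceptional event, and for $|x|<6L_0$, we use Lemma \ref{HSlemma}. The expectation in \eqref{dynloc} is thus at most $C|x|^{2d}e^{-mL_k}+Cp_k$. Since $L_k\ge(|x|/6)^{1/2}$, this proves \eqref{dynloc}. \qed

\subsection{Proof of Corollary \ref{cor:dim}}
We first estimate the set of stationary edges with a gap below them. The other case is symmetric. Fix a rational number $a>0$ and $N\in\N$, and let $e(\lambda)$ be the first point of $\Sigma_\lambda$ in $[a,\infty)$. Let $\mathcal A$ be the set of $\lambda\in[1/N,N]$ for which
\[
e(\lambda)\ge a+1/N,\qquad\dist(e(\lambda),\Sigma_{\lambda-t})\le Nt^2\quad\text{for }0<t<1/N .
\]
Every stationary edge of the type considered belongs to one of the countably many sets $e(\mathcal A)$.

Let $\lambda'<\lambda$ be in $\mathcal A$, with $\lambda-\lambda'<1/N$. Then $\Sigma_{\lambda'}$ has a point within $N(\lambda-\lambda')^2<1/N$ of $e(\lambda)$, and this point lies above $a$. Since $\Sigma_{\lambda'}\subset\Sigma_\lambda$,
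\[
e(\lambda)\le e(\lambda')\le e(\lambda)+N(\lambda-\lambda')^2 .
\]
For small $h$, the set $e(\mathcal A)$ is therefore covered by $O(1/h)$ intervals of length $Nh^2$. Its Hausdorff dimension is at most $1/2$. Together with Theorem \ref{th:general}, this proves (1).

For (2), consider the curves $\lambda\mapsto\nu_k(B_{\lambda\omega})$, for all $k$, all periods, and all periodic $\omega$ with values in $S$. By Lemma \ref{torus}(2), their logarithms are uniformly Lipschitz. At $\lambda=0$ each curve lies in $\Sigma_0$, hence outside $(\alpha,\beta)$. Let $\alpha_\lambda$ be the supremum at $\lambda$ of the curves starting at or below $\alpha$. Let $\beta_\lambda$ be the infimum of those starting at or above $\beta$. Both functions are continuous, with $\alpha_0=\alpha$ and $\beta_0=\beta$. Since $S$ is star-shaped, the first is nondecreasing and the second is nonincreasing.

The part of each curve over $[0,\lambda]$ is contained in $\Sigma_\lambda$. Lemma \ref{spectrum} therefore shows that $(\alpha,\beta)\setminus\Sigma_\lambda$ is the interval $(\alpha_\lambda,\beta_\lambda)$, understood to be empty if $\alpha_\lambda\ge\beta_\lambda$. So there is a least $\lambda$ with $\nu\in\Sigma_\lambda$, and for it $\nu$ equals $\alpha_\lambda$ or $\beta_\lambda$. Then $\nu$ is a band edge, unless $\alpha_\lambda=\beta_\lambda$. The latter occurs for at most one $\nu$ in each gap of $\Sigma_0$, and we add these countably many points to $\mathcal N$. \qed

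\section*{Appendix: Schr\"odinger Operators}
Let $V_X$ be defined as in \eqref{modelI}, from a bounded real function with the same regularity as $\mathsf B$. This includes, on any bounded range of $\lambda$, the displacement model
\[
V_{\rm per}(x)+\sum_ju(x-j-\lambda\omega_j),
\]
with $V_{\rm per}$ bounded and $\Z^d$-periodic and with $u\in C_c^2(\R^d)$ of arbitrary shape and sign. It also includes alloy models with bounded, compactly supported, sign-changing single-site potentials.

We claim that {\em Theorem \ref{th:general} and Corollary \ref{cor:dim} hold for $W_X=-\Delta+V_X$}. Adding a constant, we assume $V_X\ge1$. A $\nu$-solution is now an $L^2$ distributional solution of $-\Delta\psi+V\psi=\nu\psi$, and $C_c^\infty$ is a core. The proofs for Model I use the operator only through the following facts, at bounded $\nu$.

\begin{itemize}
\item {\em The cutoff estimate \eqref{cutoff}.} Take the gradient of the cutoff to be supported in the middle third of the outer layer of cells, and apply Caccioppoli's inequality.

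\item {\em Periodic media.} On a torus of side $\ell\ge1$ there are $O(\ell^d)$ eigenvalues in any bounded set. Each eigenvalue is $1$-Lipschitz in $V\in L^\infty$, by the min-max principle. Lemmas \ref{torus}(4) and \ref{spectrum} follow from the same Weyl sequences.

\item {\em Smoothness of $G(s)$} in Proposition \ref{prop:envelope}. This follows from the resolvent identity.

\item {\em Lemma \ref{HSlemma}.} The kernel of $e^{-W}$ is dominated by the free heat kernel, so $e^{-W}\chi_x$ has uniformly bounded Hilbert--Schmidt norm.

\item {\em Lemma \ref{CT}.} As a form on $H^1$, we have $e^h(W-\nu)e^{-h}=W-\nu-|\nabla h|^2+Z$. Here $Z$ is skew-symmetric, with $|\langle Zf,f'\rangle|\le2\|\nabla h\|_\infty\|f\|_{H^1}\|f'\|_{H^1}$. Put $A_\pm=\langle|W-\nu|f_\pm,f_\pm\rangle$. Then $\|f_\pm\|^2\le A_\pm/d_\pm$ and $\|f_\pm\|_{H^1}^2\le CA_\pm/d_\pm$. When we pair with $f_+-f_-$, the terms $Z$ and $|\nabla h|^2$ therefore contribute at most $(Cc+c^2)(A_++A_-)$ to the real part, in absolute value. For small $c$ the proof concludes as before.
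\end{itemize}
With these substitutions the arguments of Sections 4 and 5 for Model I apply unchanged.

\end{document}
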